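\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\K}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\bH}{\mathbf H}
\newcommand{\bX}{\mathbf X}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\Iw}{\mathrm{Iw}}
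\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\HZ}{HZ}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Hirzebruch--Zagier Euler systems at split and inert primes]{Anticyclotomic Euler systems of Hirzebruch--Zagier cycles at split and inert primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct anticyclotomic Euler systems for the Asai representation of a $p$-ordinary Hilbert modular form, twisted by a Hecke character of an imaginary quadratic field $\K$. The prime $p$ may be split or inert in $\K$, and may divide the class number. For inert $p$ we obtain two systems, which together interpolate the Hirzebruch--Zagier classes at all finite order characters of the tower. For Hecke characters of weight two we show, assuming big image, that a single non-trivial system cannot do so. The construction uses the $p$-adic local Langlands correspondence in place of CM Hida families. We also deduce rank one results for Bloch--Kato Selmer groups without any ordinarity hypothesis.
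\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Alonso, Castella and Rivero \cite{ACR} used Hirzebruch--Zagier cycles to build an anticyclotomic Euler system for the Asai representation of a $p$-ordinary Hilbert modular form. They need $p$ to split in the imaginary quadratic field and not to divide its class number. In this paper we remove both conditions. We also allow non-parallel weights, and tame primes of every splitting type. At an inert prime $p$ the answer has a different shape: there are two Euler systems instead of one.

\subsection{Setting}

Let $g$ be a cuspidal Hilbert newform over a real quadratic field $F$ of discriminant $D_F$. Write $\mathfrak N_g$ for its level and $(l_1,l_2)$ for its weight, where $l_1,l_2\ge2$ have the same parity, and put $l=\max(l_1,l_2)$. Let $\psi$ be a Hecke character of an imaginary quadratic field $\K$ of discriminant $-D$, with conductor $\mathfrak c$ and infinity type $(1-k,0)$, where $k$ is even. Fix a prime
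\[
p\nmid 2DD_F\,\mathrm N(\mathfrak N_g),
\]
and let $N$ be the product of the primes other than $p$ dividing $DD_F\mathrm N(\mathfrak N_g)\mathrm N(\mathfrak c)$. Let $E/\Q_p$ be a large finite extension, with integers $\cO$, uniformizer $\varpi$ and residue field $\F$.

Let $\epsilon$ be the cyclotomic character, of Hodge--Tate weight $1$. Let $V_g$ be the Galois representation of $g$, normalized so that $\epsilon^{1-l}\det V_g$ has finite order. Let $\psi_{\mathfrak P}$ be the $p$-adic avatar of $\psi$, with Hodge--Tate weights $1-k$ and $0$. As in \cite{ACR}, we study the $G_\K$-representation
\[
V=\As(V_g)\otimes\eta(-1),\qquad \eta=\psi_{\mathfrak P}^{-1}\epsilon^{3-l-k/2},
\]
under the self-duality condition
\begin{equation}\label{eq:sd}
\det(\Ind_\K^\Q\eta)\cdot(\det V_g\circ\mathrm{Ver})=\epsilon^3,
\end{equation}
where $\mathrm{Ver}$ is the transfer from $G_\Q$ to $G_F^{\mathrm{ab}}$. It gives $V^c\simeq V^*:=V^\vee(1)$. Fix a $G_\Q$-stable lattice $T_g\subset\As(V_g)$ and put $T=T_g\otimes\eta(-1)$.

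We assume that the weights are balanced:
\[
|l_1-l_2|<k<l_1+l_2.
\]
For the existence of Euler systems over the anticyclotomic tower this costs nothing. Indeed, $\mathfrak c$ may be divisible by $p$, so any even $k$ can be moved into this range by twisting with a character of the tower.

\subsection{The Euler system}

Let $\cS$ be the set of \emph{all} squarefree positive integers prime to $Np$. Write $\K[m]$ for the maximal $p$-subextension of the ring class field of conductor $m$. For $n\in\cS$ put $\Gamma_n=\Gal(\K[np^\infty]/\K)$ and $\Lambda_n=\cO[\![\Gamma_n]\!]$, with the tautological action of $G_\K$. We identify
\[
H^1_\Iw(\K[np^\infty],T)=H^1(\K,T\otimes\Lambda_n),
\]
so that corestriction is induced by $\Lambda_{nq}\to\Lambda_n$. For a prime $\fq\nmid Npn$ of $\K$, with arithmetic Frobenius $\Fr_\fq$, put
\[
P_\fq=\det\nolimits_{\Lambda_n}(1-\Fr_\fq^{-1}\mid T\otimes\Lambda_n).
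\]
Let $\Lambda$ be the Iwasawa algebra over $\cO$ of the pro-$p$ completion of $\K_p^\times/\Q_p^\times$, where $\K_p=\K\otimes\Q_p$. Each $\Lambda_n$ is a $\Lambda$-algebra by class field theory.

The letter $\chi$ always denotes a character of finite order, with values in a finite extension $E_\chi$ of $E$ with integers $\cO_\chi$. For a character $\chi$ of $\Gamma_n$ put $V_\chi=V\otimes\chi$. The Abel--Jacobi images of the Hirzebruch--Zagier cycles of all levels span a subspace
\[
\HZ(\chi)\subset H^1_f(\K,V_\chi)
\]
of the Bloch--Kato Selmer group, of dimension at most one (Section~\ref{ss:HZ}).

\begin{thmintro}[Theorem~\ref{thm:ES}]\label{thmA}
Suppose that $g$ is ordinary at $p$, and choose a prime $\fq$ of $\K$ above each prime $q\in\cS$. There is a free $\Lambda$-module $\M$, of rank one if $p$ splits in $\K$ and of rank two if $p$ is inert, and there are lines $\M_\chi^\alg\subset\M_\chi:=\M\otimes_{\Lambda,\chi}E_\chi$, all depending only on the local data at $p$, with the following property. There exist $\Lambda$-linear maps
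\[
\kappa_n:\M\longrightarrow H^1_\Iw(\K[np^\infty],T)\qquad(n\in\cS)
\]
such that:
\begin{enumerate}
\item $\cor\circ\,\kappa_{nq}=P_\fq\,\kappa_n$ whenever $nq\in\cS$ with $q$ prime;
\item for every character $\chi$ of $\Gamma_n$, the specialization $\kappa_{n,\chi}:\M_\chi\to H^1(\K,V_\chi)$ satisfies
\[
\kappa_{n,\chi}(\M_\chi^\alg)\subset\HZ(\chi),
\]
with equality when $n=1$.
\end{enumerate}
If $p$ is inert in both $F$ and $\K$ and $l_1=l_2$, then $\M$ has a basis $m^+,m^-$ such that $\M_\chi^\alg$ is spanned by $m^{\varepsilon(\chi)}$. Here $\varepsilon(\chi)=(-1)^f$, where $f$ is the exponent of $p$ in the conductor of $\psi\chi$.
\end{thmintro}

For split $p$, evaluation at a generator of $\M$ gives a single Euler system, which lies in $\varprojlim_s H^1_f(\K[np^s],T)$. This is the form of \cite[Thm.~A]{ACR}, where in addition $p\nmid h_\K$, $l_1=l_2$, and every prime dividing $n$ splits in both $F$ and $\K$.

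For inert $p$, almost all the theta series of the characters $\psi\chi$ are supercuspidal at $p$, so they lie in no finite slope family. We interpolate them in completed cohomology, by a representation $\Pi$ of $\GL_2(\Q_p)$ over $\Lambda$. Ordinarity of $g$ turns eigenvectors in $\Pi$ for the torus $(F\otimes\Q_p)^\times$ into Iwasawa classes. The rank of $\M$ comes from the restriction of a supersingular representation to this torus.

\subsection{Applications}

The big image condition below is Definition~\ref{def:big}. It concerns only $T/\varpi T$, and it holds under the assumptions of \cite[Prop.~6.3]{ACR}. The first application drops the splitting, class number and ordinarity hypotheses from \cite[Thm.~B]{ACR}.

\begin{thmintro}[Theorem~\ref{thm:BK}]\label{thmB}
Suppose that $V$ has big image. Whether or not $g$ is ordinary at $p$,
\[
\HZ(1)\ne0\quad\Longrightarrow\quad\dim_EH^1_f(\K,V)=1.
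\]
\end{thmintro}

The second concerns the anticyclotomic $\Z_p$-extension $\K_\infty/\K$ at an inert prime.

\begin{thmintro}[Theorems~\ref{thm:twists} and~\ref{thm:sharp}]\label{thmC}
Suppose that $p$ is inert in $\K$, that $g$ is ordinary at $p$, and that $V$ has big image.
\begin{enumerate}
\item Assume that $p$ is inert in $F$ and $l_1=l_2$. If $\HZ(\chi_0)\neq0$ for one character $\chi_0$ of $\Gal(\K_\infty/\K)$, then $H^1_f(\K,V_\chi)=\HZ(\chi)$ is one-dimensional for all but finitely many characters $\chi$ of $\Gal(\K_\infty/\K)$ with $\varepsilon(\chi)=\varepsilon(\chi_0)$.
\item Assume that $k=2$ and $p\nmid\mathfrak c$. If classes $c_n\in\varprojlim_sH^1_f(\K[np^s],T)$, for $n\in\cS$, satisfy $\cor c_{nq}=P_\fq c_n$, then $c_1=0$.
\end{enumerate}
\end{thmintro}

In the situation of (2), the literal analogue of the split statement therefore has only solutions with trivial bottom class. In particular, the rank of $\M$ cannot be lowered to one unless $\HZ(\chi)=0$ for all characters $\chi$ of $\Gamma_1$.

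\subsection{Further directions}

We have not removed ordinarity from Theorem~\ref{thmA}. For non-ordinary $g$ we obtain only the tame system used for Theorem~\ref{thmB}. As in \cite{ACR}, non-vanishing of the Hirzebruch--Zagier classes remains a hypothesis in the applications. We also do not prove a divisibility in a main conjecture at inert primes. The classes $\kappa_n(m^\pm)$ should be the right input for one.

\subsection{Related works}

Besides \cite{ACR}, the closest work is that of Marannino \cite{Ma}. For inert $p$ he constructs a tame system of diagonal classes for anticyclotomic twists of elliptic modular forms, and he notes that the method gives no classes up the $p$-tower. Diagonal cycles with a non-ordinary factor are studied in \cite{ABCL}. Families of theta classes at split primes are constructed in \cite{BS}, which refers to Sangiovanni Vincentelli's thesis for inert primes. Liu \cite{Liu} proved results of the type of Theorem~\ref{thmB} in weight two, by level raising.

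The signs in Theorem~\ref{thmA} are a global counterpart of the local decompositions of Rubin \cite{Ru1} and Burungale--Kobayashi--Nakamura--Ota \cite{BKNO}. Section~\ref{sec:big} follows Loeffler's open orbit method \cite{Lo}, and a description of diagonal classes by pullback also appears in \cite{HKM}. Lemma~\ref{lem:tree} is a variant of results of Morra \cite{Mo}. Section~\ref{ss:CM} adapts the patching of CM forms by Lei--Loeffler--Zerbes \cite{LLZ}. For a general approach to tame relations at split primes, see \cite{CFL}. The descent in Section~\ref{sec:app} is Kolyvagin's, with split primes as in Jetchev--Nekov\'a\v r--Skinner \cite{JNS} and an auxiliary prime as in \cite[\S9.1]{Ru2}. We prove the case we need.

\section{Review of \'etale cohomology}

\subsection{General notations}

Put $H=\GL_2\subset G=\mathrm{Res}_{F/\Q}\GL_2$, and write $H_q,G_q$ for the $\Q_q$-points. Let $Y_U$ and $S_{U'}$ be the modular curve and the Hilbert modular surface of levels $U$ and $U'$, viewed over $\K$. Levels are always sufficiently small away from $p$. For $U\subset U'$ there is a finite map $\iota:Y_U\to S_{U'}$. We use continuous \'etale cohomology over $\K$, and a bar over a variety denotes base change to $\overline\Q$.

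Let $T_q$ and $S_q$ be the Hecke operators of $\diag(q,1)$ and $\diag(q,q)$. We choose the canonical models so that geometric Frobenius on $H^1(\bar Y_U)$ satisfies $X^2-T_qX+qS_q=0$. Galois characters are viewed as id\`ele class characters by sending uniformizers to arithmetic Frobenius elements.

\subsection{Asai representations}

Consider the algebraic representation
\[
W=\bigotimes_{i=1,2}\Sym^{l_i-2}\otimes\det{}^{(l-l_i)/2}
\]
of $G_E$. Let $\pi$ be the finite part of the automorphic representation of $g$, normalized to occur in $\varinjlim H^*_c(\bar S_{U'},W)$. Its generalized Hecke eigenspace lies in degree two and equals $\pi\otimes\As(V_g)^\vee$ \cite{BL,Ne}. The Hochschild--Serre spectral sequence therefore gives a $G(\A_f)$-equivariant embedding
\begin{equation}\label{eq:pi}
\pi\hookrightarrow\varinjlim_{U'}H^2_c(S_{U'},W\otimes\As(V_g)).
\end{equation}

The representation $\pi$ is essentially tempered, and $V_\chi$ is pure of weight $-1$ at all finite places \cite{Bl}. Hence $H^1(\K_v,V_\chi)=0$ for $v\nmid p$, and $H^1_f(\K_v,V_\chi)=H^1_g(\K_v,V_\chi)$ for $v\mid p$. For the same reason, every class in $H^1(L,T)$, with $L/\K$ finite, is unramified outside $Np$.

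\subsection{Completed cohomology}

\begin{lemma}\label{lem:dist}
The residual characters $\bar\eta$ and $\bar\eta^c$ differ on inertia at $p$. Thus $\bar\rho=\Ind_\K^\Q\bar\eta$ is absolutely irreducible. Its restriction to $G_{\Q_p}$ is absolutely irreducible if $p$ is inert in $\K$, and is a sum of distinct characters if $p$ splits.
\end{lemma}

\begin{proof}
By \eqref{eq:sd}, $\eta|_{\Z_p^\times}$ is an odd power of the identity character. So $(\eta/\eta^c)(\sqrt{-D})=\eta(-1)=-1$, where both arguments are taken in $\cO_{\K,p}^\times$.
\end{proof}

Let $\fm$ be the non-Eisenstein Hecke ideal of $\bar\rho$. For a finite $\Lambda_n$-module $A$, with its tautological Galois action, put
\[
\bH(A)=\varinjlim_UH^1(Y_U,A\otimes\eta)_\fm .
\]
This is a smooth representation of $H(\A_f)$. All groups $H^0$ vanish after localization at $\fm$. So $\bH$ is left exact, and for a $U_p$-stable lattice $L\subset W$ Hochschild--Serre gives
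\begin{equation}\label{eq:HS}
H^1(Y_U,L^\vee\otimes A\otimes\eta)_\fm=\Hom_U(L,\bH(A)).
\end{equation}
We extend $\bH$, and similar functors, to finitely generated $\Lambda_n$-modules by taking inverse limits at each fixed tame level.

Since the weights are balanced, $W|_H$ has exactly one irreducible summand $W^{(k)}$ of dimension $k-1$. For a character $\chi$ of $\Gamma_n$, the space
\[
\sigma_\chi=\varinjlim_U\Hom_U(W,\bH(\cO_\chi)[1/p])
\]
is the finite part of the automorphic representation attached to $\Ind_\K^\Q\eta\chi$, and its elements factor through $W^{(k)}$. By \eqref{eq:sd}, its central character is inverse to that of $\pi$ on $\A_f^\times$.

\subsection{Hirzebruch--Zagier classes}\label{ss:HZ}

Let $U\subset U'$, $a\in H^2_c(S_{U'},L\otimes T_g)$ and $\beta\in\Hom_U(L,\bH(A))$. Using \eqref{eq:HS}, define
\[
z_U(a,\beta)\in H^1(\K,T\otimes A)
\]
as the image of $\iota^*a\cup\beta\in H^3_c(Y_U,T_g\otimes A\otimes\eta)$ under the trace map of the curve $Y_U$. It is natural in $A$ and $L$, and unchanged if all the data are translated by an element of $H(\A_f)$. Shrinking $U$ multiplies it by the index. So, for a rational Haar measure, the maps $\vol(U)z_U$ and \eqref{eq:pi} give an $H(\A_f)$-invariant map
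\[
Z_\chi:\pi\otimes\sigma_\chi\longrightarrow H^1(\K,V_\chi).
\]
We define $\HZ(\chi)$ to be its image.

\begin{lemma}\label{lem:HZ}
The space $\HZ(\chi)$ lies in $H^1_f(\K,V_\chi)$. If it is non-zero, then $Z_\chi$ is a single class times a product of local invariant forms. At a prime $q\nmid Np$ where $\chi$ is unramified, the local form is non-zero on the spherical vector.
\end{lemma}

\begin{proof}
The local spaces of invariant forms have dimension at most one \cite{P1,P2}, and in the unramified case there is a form which is non-zero on the spherical vector \cite[Lem.~2.2]{Ic}. This gives the last two assertions.

For the first, choose a Hecke operator of $G$ which fixes $a$ and kills $H^1_c(\bar S_{U'},W)$. Apply its transpose to the graph of $\iota$, and let $\Delta\subset X=S_{U'}\times Y_U$ be the support of the resulting cycle. Take coefficients in $W\boxtimes W^\vee$. The trace along the cycle is a linear form on $H^2_c(\bar\Delta)$ which vanishes on the image of $H^2_c(\bar X)=H^1_c(\bar S_{U'})\otimes H^1_c(\bar Y_U)$. Up to sign, $z_U(a,\beta)$ is obtained from
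\[
H^2_c(\bar X)\to H^2_c(\bar\Delta)\to H^3_c(\bar X\smallsetminus\bar\Delta)\to H^3_c(\bar X)\to0
\]
by pushing out along this form and pulling back along $a\boxtimes\beta$. This is the usual description of the Abel--Jacobi map \cite[\S9]{Ja}; note that $\beta$ lifts to compact support because $\fm$ is non-Eisenstein. Automorphic local systems are de Rham \cite{LZ}, and so is the compactly supported cohomology of a de Rham local system on a smooth variety \cite{LaLZ}. Hence the class lies in $H^1_g=H^1_f$ at $p$.
\end{proof}

\section{Representations of \texorpdfstring{$\GL_2(\Q_p)$}{GL2(Qp)}}

\subsection{The local CM family}\label{ss:Pi}

Let $\Psi$ be the product of $\eta$ with the tautological character. It takes values in $\Lambda_n^\times$ globally, and in $\Lambda^\times$ on $\K_p^\times$. We attach to it a representation $\Pi$ of $H_p$ over $\Lambda$.
\begin{itemize}
\item If $p=\fp\bar\fp$ splits in $\K$, with $\fp$ the prime where $\eta$ has the larger Hodge--Tate weight, let $\Pi$ be the unnormalized continuous induction of $\Psi_\fp\epsilon^{-1}\otimes\Psi_{\bar\fp}$ from the upper triangular Borel subgroup.
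\item If $p$ is inert, let $\Pi$ correspond to $\Ind_{\K_p}^{\Q_p}\Psi$ under the $p$-adic local Langlands correspondence in families \cite{Co,Ki}, normalized to match completed cohomology. This applies by Lemma~\ref{lem:dist}.
\end{itemize}
In both cases $\Pi=\varprojlim\Pi/I\Pi$ over the open ideals $I\subset\Lambda$, each $\Pi/I\Pi$ is smooth and free over $\Lambda/I$, and the central character takes values in $\cO^\times$. Put $\bar\Pi=\Pi\otimes_\Lambda\F$ and $\Pi_\chi=\Pi\otimes_\Lambda E_\chi$. We use two known facts.

\smallskip
(LG) \emph{The locally algebraic vectors of $\Pi_\chi$ are $\sigma_{\chi,p}\otimes W^{(k)}$. Every $H_p$-map from them to $\bH(\cO_\chi)[1/p]$ extends uniquely to a continuous $H_p$-map on $\Pi_\chi$.}

\smallskip\noindent
For split $p$, this holds because $\Pi_\chi$ is the universal unitary completion of these vectors \cite[Prop.~2.2.1]{BE}. For inert $p$ it follows from local-global compatibility, which states that $\bH(\cO_\chi)[1/p]\simeq\Pi_\chi\otimes\sigma_\chi^p$; see \cite[Thm.~1.2.1]{Em} and \cite[\S6.3]{Pan}.

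\smallskip
(SS) \emph{If $p$ is inert in $\K$, then $\bar\Pi$ is supersingular:
\[
\bar\Pi=\bigl(\text{\upshape c-ind}_{\Q_p^\times\GL_2(\Z_p)}^{H_p}\Sym^r\otimes\det{}^i\bigr)/\mathsf T,\qquad 0\le r\le p-3,
\]
where $\mathsf T$ is the standard Hecke operator.}

\smallskip\noindent
See \cite{Be,Br}. A priori $0\le r\le p-1$. But $r$ is even because $-1$ acts trivially, and $r$ can be exchanged with $p-1-r$.

\subsection{Restriction to a torus}

Put $F_p=F\otimes\Q_p$. In the rest of this section and in the next, matrices are written in the basis $(\sqrt{D_F},1),(-\sqrt{D_F},1)$ of $\cO_{F,p}^2$. Then
\[
H_p=\left\{\begin{pmatrix}x&\bar y\\y&\bar x\end{pmatrix}\right\}\subset G_p=\GL_2(F_p).
\]
Let $B\subset G_p$ be the upper triangular subgroup, and let $w_0\in W$ be a highest weight vector, of weight $\lambda$. Put
\[
C=B\cap H_p\simeq F_p^\times,\qquad C_0=\cO_{F,p}^\times\subset C.
\]
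The orbit $BH_p$ is open, so $w_0$ generates $W$ under $H_p$. Hence its image $w^{(k)}\in W^{(k)}$ is non-zero.

Assume until the end of Section~\ref{sec:big} that $g$ is \emph{ordinary} at $p$. This means that $\pi_p$ is the unnormalized induction $\Ind_B^{G_p}\mu$ of an unramified character $\mu$ such that $\lambda/\mu$ takes unit values. In parallel weight it says that the $T_p$-eigenvalue is a unit. Put
\[
\xi=(\lambda/\mu)|_C:C\longrightarrow\cO^\times.
\]
On $\Q_p^\times$ this is the central character of $\Pi$.

If $p$ is inert in $\K$, put $\Pi^\circ=\Pi$ and $d=2$. If $p$ splits in $\K$, put $d=1$ and let $\Pi^\circ\subset\Pi$ consist of the functions vanishing at the $C$-fixed points of $\mathbb P^1(\Q_p)$.

We have $C_0/\Z_p^\times=C'\times\gamma^{\Z_p}$, with $C'$ finite of order prime to $p$. If $p$ splits in $F$, put $t=(p,1)\in C$ and $R=\F[t^{\pm1}]$. Otherwise $C=\Q_p^\times C_0$, and we put $R=\F$.

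\begin{lemma}\label{lem:tree}
The operator $X=\gamma-1$ is surjective on $Q=(\bar\Pi^\circ\otimes\xi^{-1})^{C'}$, and its kernel is a free $R$-module of rank $d$.
\end{lemma}

\begin{proof}
If $p$ splits in $\K$, then $\bar\Pi^\circ\otimes\xi^{-1}$ is the space of locally constant, compactly supported functions on $C/\Q_p^\times$, and the result is clear.

Let $p$ be inert in $\K$. View the compact induction in (SS) as a space of finitely supported sections on the tree of $H_p$. The vertices fixed by $C_0$ form a point or an apartment. Take the sections supported at distance $j$ from this set, twist by $\xi^{-1}$, and let $B_j$ be the $C'$-invariants. For $j\ge1$ the group $C$ is transitive on these vertices, with stabilizer $\Q_p^\times(1+p^j\cO_{F,p})$. The stabilizer acts on the twisted fibre through a non-trivial unipotent matrix, which has a single Jordan block on $\Sym^r$. Hence
\[
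B_j\simeq R[X]/(X^{d_j}),\qquad d_j=(r+1)p^{j-1}.
\]

Let $\mathsf T^+:B_j\to B_{j+1}$ and $\mathsf T^-:B_{j+1}\to B_j$ be the components of $\mathsf T$. For $j\ge1$ we have $\mathsf T=\mathsf T^++\mathsf T^-$ on $B_j$. Along an edge, $\mathsf T$ evaluates a form of degree $r$ at the corresponding point of $\mathbb P^1(\F_p)$, and multiplies the value by the $r$th power of the corresponding linear form at the other end. Every vertex has at least $p-1>r$ outward edges. So $\mathsf T^+$ is injective and $\mathsf T^-$ is surjective. Since $t$ permutes the vertices freely, $\mathsf T^+$ has $R$-free cokernel.

It follows that $Q$ is the increasing union of the modules $Q_j=B_{\le j}/\mathsf TB_{\le j-1}$, that $Q_j$ is $R$-free of rank $d_j$, and that $Q_{j+1}/Q_j$ is free. Let $j\ge3$. Surjectivity of $\mathsf T^-$ shows that $B_j\oplus B_{j-1}\to Q_j$ is onto. Moreover, the submodule $\mathsf T^+\ker(\mathsf T^-|B_{j-1})$ of $B_j$ maps to zero in $Q_j$. It is a direct summand over $R$, of rank $e_j=d_{j-1}-d_{j-2}$.

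Now let $\mathsf k$ be any field over $R$. The $\mathsf k[X]$-module $Q_j\otimes_R\mathsf k$ has length $d_j$ and two generators. It is killed by $X^{d_j-e_j}$, because $d_{j-1}\le d_j-e_j$. So it has exactly two Jordan blocks, both of size at least $e_j$. For $i\le e_j$ the map $X^i$ therefore has corank $2i$ on every fibre. Thus $Q_j[X^i]$ is a direct summand of rank $2i$ whose formation commutes with base change, and it does not depend on $j$. As $e_j\to\infty$, the map $X:Q[X^{i+1}]\to Q[X^i]$ is onto on every fibre for every $i$, hence onto. The lemma follows.
\end{proof}

\begin{defn}
Let $\M$ be the module of vectors in $\Pi^\circ$ on which $C_0$ acts by $\xi$, taken modulo the image of $t-\xi(t)$ on this module if $p$ splits in $F$. Define $\M(A)$ in the same way from $\Pi^\circ\otimes_\Lambda A$.
\end{defn}

\begin{prop}\label{prop:free}
The $\Lambda$-module $\M$ is free of rank $d$, and $\M(\cO_\chi)=\M\otimes_\Lambda\cO_\chi$.
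\end{prop}

\begin{proof}
Let $A$ run over the finite $\Lambda$-modules. By Lemma~\ref{lem:tree} and induction on the length, $X$ is surjective on $(\Pi^\circ\otimes A\otimes\xi^{-1})^{C'}$, and $t-\xi(t)$ is injective on the $C_0$-eigenvectors. By the snake lemma, the functor of $C_0$-eigenvectors and the functor $\M(A)$ are both exact. Also $\dim\M(\F)=d$. So $\M(\Lambda/I)$ is free of rank $d$, compatibly with base change. All transition maps are surjective, so we may pass to the limit.
\end{proof}

\subsection{Algebraic lines and signs}

The locally algebraic vectors of $\Pi_\chi$ on which $C_0$ acts by $\xi$ form the space $\sigma_{\chi,p}^{C_0}\otimes w^{(k)}$. Let $\M_\chi^\alg\subset\M_\chi$ be the image of those that lie in $\Pi_\chi^\circ$.

\begin{prop}\label{prop:line}
The space $\M_\chi^\alg$ is a line.
\end{prop}

\begin{proof}
Suppose that $p$ splits in $\K$. The map $\sigma_{\chi,p}\otimes W^{(k)}\to\Pi_\chi$ is multiplication of functions, and $w^{(k)}$ has no zero on the open $C$-orbit. Multiply it by a $C_0$-invariant function supported on one open $C_0$-orbit. The product spans $\M_\chi$.

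Suppose that $p$ is inert in $\K$ and in $F$. An unramified twist $\sigma'$ of $\sigma_{\chi,p}$ has trivial central character, and is isomorphic to its twist by the unramified quadratic character $\nu$. Tunnell's criterion \cite{Tu} says that $\sigma'$ has a $C$-invariant vector, unique up to scalars, if and only if the product of the root numbers of $\sigma'$ and $\sigma'\otimes\nu$ is $\nu(-1)$. Both sides are $1$ here.

Suppose finally that $p$ is inert in $\K$ and split in $F$. Every character of a split torus extending the central character occurs exactly once as a quotient of $\sigma_{\chi,p}$ \cite{Wa}. Put $u=\xi(t)^{-1}t$, an isometry of $\Pi_\chi$. It remains to show the following: if $C_0$ acts on $w\in\Pi_\chi$ by $\xi$ and $v=(u-1)w$ is locally algebraic, then so is $w$.

Let $h$ be a small element of the unipotent subgroup contracted by $t$. Then $(h-1)^ku^{-i}v=0$ for all $i\ge0$, while $(h-1)^ku^{-j}w\to0$ as $j\to\infty$ by continuity. From
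\[
w=u^{-j}w+\sum_{i=1}^ju^{-i}v
\]
we get $(h-1)^kw=0$. Likewise $w=u^jw-\sum_{i=0}^{j-1}u^iv$ gives $(h'-1)^kw=0$ for small $h'$ in the opposite unipotent subgroup. Choose $h$, $h'$ and $c\in C_0$ to form an ordered basis of a uniform open subgroup $U\subset\SL_2(\Z_p)$. The graded ring of $\F[\![U]\!]$ is the polynomial ring in the symbols of $h-1$, $c-1$ and $h'-1$. So $\cO_\chi[\![U]\!]w$ is finite over $\cO_\chi$, by Nakayama's lemma. Finite-dimensional continuous representations of $U$ are locally algebraic, and so is the central character. Hence $w$ is locally algebraic.
\end{proof}

\begin{prop}\label{prop:sign}
If $p$ is inert in $F$ and $\K$ and $l_1=l_2$, then $\M$ has a basis $m^\pm$ such that $m^{\varepsilon(\chi)}$ spans $\M_\chi^\alg$ for all $\chi$.
\end{prop}

\begin{proof}
The involution $j=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\in H_p$ normalizes $C$. In parallel weight $\xi$ factors through the norm, so $j$ acts on $\M$. Its two eigenspaces are free, since $\Lambda$ is local and $p$ is odd.

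Let $\sigma'$ be as in the previous proof. By \cite[Thm.~4]{P3}, $j$ acts on the $C$-invariant line of $\sigma'$ by the root number of $\sigma'$. Now $\sigma'$ is induced from a character $\phi\chi$ of $\K_p^\times$. Here $\phi$ does not depend on $\chi$ and restricts to $\nu$ on $\Q_p^\times$, and $\phi\chi$ has the same conductor exponent $f$ as $\psi\chi$. A character of $\K_p^\times/\Q_p^\times$ has root number equal to its value at $\sqrt{-D}$ \cite{FQ}. Twisting by the unramified quadratic character of $\K_p^\times$, we find that $\sigma'$ has root number $(-1)^f\phi\chi(\sqrt{-D})$. Since $\chi$ has odd order, $\chi(\sqrt{-D})=1$. So $j$ acts on $\M_\chi^\alg$ by $\varepsilon(\chi)$ times a sign independent of $\chi$. Both values of $\varepsilon(\chi)$ occur, so both eigenspaces have rank one.
\end{proof}

\section{Big Hirzebruch--Zagier classes}\label{sec:big}

\subsection{A compatible collection of classes}

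Let $I\subset\GL_2(\cO_{F,p})$ be the Iwahori subgroup attached to $B$. Let $\mathsf D$ be the monoid of matrices $s=\diag(s_1,s_2)\in G_p$ with $s_2/s_1\in\cO_{F,p}$. We call $s$ \emph{deep} if $s_2/s_1$ is divisible by a sufficiently large power of $p$. Let $W^\circ\subset W$ be the standard lattice, with its basis of weight vectors containing $w_0$. Put
\[
I_s=sIs^{-1},\qquad U_s=H_p\cap I_s,\qquad W_s=\lambda(s)^{-1}sW^\circ\subset W^\circ.
\]
The group $U_s$ is given by $x\in\cO_{F,p}^\times$ and $y\in p(s_2/s_1)\cO_{F,p}$, so it shrinks to $C_0$. For any $m$ we have $W_s\subset\cO w_0+p^mW^\circ$ when $s$ is deep.

Let $a_p\in\Ind_B^{G_p}\mu$ be the $I$-invariant function supported on $BI$ with $a_p(1)=1$. Then $[IsI]a_p=\mu(s)a_p$ for $s\in\mathsf D$. We call $a\in\pi^p$ \emph{integral of level $U'$} if $a\otimes a_p$ lifts to a class in $H^2_c(S_{U'I},W^\circ\otimes T_g)$ on which every operator $\lambda(s)^{-1}[IsI]$ acts by the unit $\mu(s)/\lambda(s)$. Modulo $\mathsf D\cap I$ the monoid $\mathsf D$ is finitely generated, so every $a$ has a non-zero integral multiple. A translate of an integral vector is integral of the conjugate level.

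For integral $a$, choose such a lift. It is unique up to torsion, which will not matter after inverting $p$. We obtain classes
\[
a_s=\mu(s)^{-1}s(a\otimes a_p)\in H^2_c(S_{U'I_s},W_s\otimes T_g).
\]
Fix a tame level $U^p\subset U'$ for $H$, and write $z_s=z_{U^pU_s}$.

\begin{lemma}\label{lem:vertical}
Let $s\in\mathsf D$, $s'\in s\mathsf D$ and $\beta\in\Hom_{U^pU_s}(W_s,\bH(A))$. Then $z_{s'}(a_{s'},\beta)=z_s(a_s,\beta)$.
\end{lemma}

\begin{proof}
The eigenvalue equation says that $a_s$ is the trace of $a_{s'}$ from level $I_s\cap I_{s'}$ to level $I_s$. The map $U_s/U_{s'}\to I_s/(I_s\cap I_{s'})$ is injective, and both sets have $[(s_2/s_1)\cO_{F,p}:(s_2'/s_1')\cO_{F,p}]$ elements. So the covering $Y_{U^pU_{s'}}\to Y_{U^pU_s}$ is the pullback of the corresponding covering of surfaces. Hence $\iota^*a_s$ is the trace of $\iota^*a_{s'}$, and the projection formula applies.
\end{proof}

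\subsection{Galois cohomology classes}

\begin{prop}\label{prop:big}
For $A=\Lambda_n$ or $\cO_\chi$ there is an $H(\A_f^p)$-invariant pairing
\[
z:\pi^p\times\bH(A)^{C_0=\xi}\longrightarrow H^1(\K,T\otimes A)[1/p],
\]
which is $A$-linear in the second variable and natural in $A$, such that:
\begin{enumerate}
\item $z(a,b)\in\vol(U^p)H^1(\K,T\otimes A)$ if $a$ is integral of level $U'$ and $b$ is fixed by $U^p\subset U'$;
\item $z(a,cb)=\xi(c)z(a,b)$ for $c\in C$;
\item if $A=\cO_\chi$ and $b=\beta(w_0)$ with $\beta\in\sigma_\chi^{C_0}$, then $z(a,b)=\vol(U_s)^{-1}Z_\chi(a_s\otimes\beta)$ for deep $s$.
\end{enumerate}
\end{prop}

\begin{proof}
First let $A$ be finite and $a$ integral. Let $\mathrm{pr}(w)$ be the coefficient of $w_0$ in $w\in W$, and put $\beta_b(w)=\mathrm{pr}(w)b$. The vector $b$ is smooth and killed by a power of $p$, and $\xi=\lambda$ on $C_0$. So $\beta_b:W_s\to\bH(A)$ is $U_s$-equivariant for deep $s$. By Lemma~\ref{lem:vertical}, $z_s(a_s,\beta_b)$ does not depend on such $s$. Pass to the limit over the finite quotients of $\Lambda_n$ or $\cO_\chi$, and multiply by $\vol(U^p)$. The result is independent of $U^p$, is invariant, and satisfies (1).

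For $c\in C$ we have $ca_s=\mu(c)a_{cs}$, $cU_sc^{-1}=U_{cs}$ and $c\beta_bc^{-1}=\lambda(c)^{-1}\beta_{cb}$. Invariance of $z_U$ under $c$ gives (2).

For (3), scale $\beta$ so that $\beta(W^\circ)\subset\bH(\cO_\chi)$. Given $m$, we have $\beta\equiv\beta_b\pmod{p^m}$ on $W_s$ for deep $s$. But $z_s(a_s,\beta)$ is eventually constant, by Lemma~\ref{lem:vertical}. Now let $m\to\infty$.
\end{proof}

For any $g$, ordinary or not, put
\[
\bX(A)=\Hom_{\Lambda[H_p]}(\Pi,\bH(A)).
\]
This is a left exact functor with an action of $H(\A_f^p)$, and $\bX(\cO_\chi)[1/p]=\sigma_\chi^p$ by (LG). In the ordinary case, Proposition~\ref{prop:big}(2) shows that $v\mapsto z(a,x(v))$ factors through $\M$ for every $x\in\bX(A)$. We call the resulting map $z_{a,x}$.

\begin{prop}\label{prop:test}
Let $x\in\bX(\cO_\chi)$. Then $z_{a,x}(\M_\chi^\alg)\subset\HZ(\chi)$ for all $a$. If $x$ is non-zero and spherical outside $N$, equality holds for some $a$ which is spherical outside $N$.
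\end{prop}

\begin{proof}
The inclusion is Proposition~\ref{prop:big}(3). For the equality we may assume $Z_\chi\neq0$ and factor it as in Lemma~\ref{lem:HZ}. The component of $x$ at $N$ generates the irreducible representation $\bigotimes_{q\mid N}\sigma_{\chi,q}$, so we can choose $a$ to make the factor away from $p$ non-zero.

Let $\ell$ be the local form at $p$. By Proposition~\ref{prop:big}(2),(3), the limit over $s$ of
\[
\beta\longmapsto\vol(U_s)^{-1}\mu(s)^{-1}\ell(sa_p\otimes\beta)
\]
is a form $\ell_C\in\Hom_C(\sigma_{\chi,p},\mu^{-1})$. Suppose that $\ell_C=0$. Then $\ell(sa_p\otimes\beta)=0$ for all $s$ and $\beta$, by Lemma~\ref{lem:vertical} and averaging over $U_s$. The $H_p$-translates of the $sa_p$ span the functions supported on the open $H_p$-orbit in $\mathbb P^1(F_p)$. So $\ell$ factors through restriction to the closed orbit $\mathbb P^1(\Q_p)$. This restriction is a principal series of $H_p$ with exponents $(\frac12,-\frac12)$ up to twist, because $\pi_p$ is essentially tempered. But $\sigma_{\chi,p}$ has CM, so it is supercuspidal or an essentially tempered principal series. Thus $\ell=0$, a contradiction.

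So $\ell_C\ne0$, which suffices if $\Pi^\circ=\Pi$. In the remaining case $p$ splits in $F$ and in $\K$. Then $\ell_C$ cannot be supported on the two $C$-fixed points of $\mathbb P^1(\Q_p)$. Indeed, on $C$ the complex absolute value of $\mu$ is a power of $|\det|$, and this is false for the characters of $C$ at these points.
\end{proof}

\section{Euler system norm relations}

\subsection{CM families}\label{ss:CM}

Ordinarity is not used until Theorem~\ref{thm:ES}. We return to the standard basis for matrices. Let $U_0(q^e)$ and $U_1(q^e)$ be the usual congruence subgroups of $\GL_2(\Z_q)$, and put
\[
\mathsf U_q=\sum_{i\bmod q}\begin{pmatrix}q&i\\0&1\end{pmatrix},\qquad\mathsf v_q=\diag(q^{-1},1).
\]
For $q\nmid Npn$ let $x_q,y_q$ be the eigenvalues of $\Fr_q$ on $\Ind_\K^\Q\Psi$. If $q=\fq\bar\fq$ splits we take $x_q=\Psi(\Fr_\fq)$. If $q$ is inert, only the symmetric functions $x_q+y_q=0$ and $x_qy_q$ will be used.

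Fix a large integer $e$. Let $\bX_n(A)\subset\bX(A)$ consist of the vectors on which the centre of $H(\A_f^p)$ acts by the inverse of the central character of $\pi$, and which are:
\begin{itemize}
\item spherical with $T_q$-eigenvalue $x_q+y_q$, for $q\nmid Npn$;
\item fixed by $U_1(q^e)$ and killed by $\mathsf U_q$, for $q\mid N$;
\item fixed by $U_0(q^2)$ and killed by $\mathsf U_q$, for $q\mid n$ inert in $\K$;
\item eigenvectors for $U_0(q)$ with character $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\mapsto\Psi_\fq(a)\Psi_{\bar\fq}(d)$, and for $\mathsf U_q$ with eigenvalue $\Psi_\fq(q)$, for $q\mid n$ split in $\K$.
\end{itemize}
For a $\Lambda_n$-module $A$ and a prime $q\nmid Npn$, the usual stabilization and depletion operators
\[
\mathsf s_q=\begin{cases}1-q^{-1}y_q\mathsf v_q&\text{if $q$ splits in $\K$,}\\1+q^{-2}x_qy_q\mathsf v_q^2&\text{if $q$ is inert in $\K$}\end{cases}
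\]
map $\bX_n(A)$ to $\bX_{nq}(A)$.

\begin{prop}\label{prop:CM}
There are elements $\theta_n\in\bX_n(\Lambda_n)$, for $n\in\cS$, which are non-zero modulo the maximal ideal and such that $\theta_{nq}$ maps to $\mathsf s_q\theta_n$ under $\Lambda_{nq}\to\Lambda_n$.
\end{prop}

\begin{proof}
We first show that $\dim\bX_n(\F)\le1$. Modulo the maximal ideal, the conditions above impose a level $U_1(M)$ with $p\nmid M$. They prescribe all Hecke and diamond operators away from $p$, including the $\mathsf U_q$ for $q\mid M$.

If $p$ is inert in $\K$, a map out of $\bar\Pi$ is determined by its restriction to the weight in (SS). After a twist, this restriction is a class in $H^1(\bar Y_1(M),\Sym^r)$ killed by $T_p$. Since $r+2<p$, the eigenspace of a non-Eisenstein maximal ideal of the full Hecke algebra has dimension two \cite[Thm.~2.1]{FJ}.

If $p$ splits, $\bar\Pi$ is generated by the Iwahori eigenfunction supported on the big cell modulo $p$. This is a $\mathsf U_p$-eigenvector with non-zero eigenvalue. After a twist, its image is an ordinary eigenclass in $H^1(\bar Y_1(Mp),\F)$. The eigenspace again has dimension two, because $\bar\rho$ is irreducible and $p$-distinguished \cite[Thm.~2.1]{Wi}.

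In either case the eigenspace, if non-zero, is a twist of $\bar\rho^\vee$. Our class must lie in $(\bar\rho^\vee\otimes\bar\eta)^{G_\K}$, which is a line. This proves the bound.

The functor $\bX_n$ on finite $\Lambda_n$-modules is left exact, so it is represented by a compact $\Lambda_n$-module. By the bound and Nakayama's lemma, this module is $\Lambda_n/J$ for an ideal $J$. For every character $\chi$ of $\Gamma_n$, the representation $\sigma_\chi^p$ has a non-zero vector satisfying the listed conditions. At $q\mid N$ and at inert $q\mid n$, take the depleted new vector. At split $q\mid n$, use the Jacquet module of the tamely ramified principal series $\sigma_{\chi,q}$. Hence $\bX_n(\cO_\chi)\ne0$ by (LG), and so $\chi(J)=0$. As this holds for all $\chi$, we get $J=0$. Thus $\bX_n(A)\simeq A$, naturally in $A$.

Next, $\mathsf s_q$ is injective on $\bX_n(\F)$. If $\mathsf s_q\theta=0$, the translates $\mathsf v_q^i\theta$ span a finite-dimensional space. Its pointwise stabilizer in $H_q$ is open and normalized by $\mathsf v_q$, so it contains $\SL_2(\Q_q)$. By Ihara's lemma \cite{Ih}, $\bH(\F)$ has no non-zero $\SL_2(\Q_q)$-invariant vector. So $\theta=0$.

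Hence $\mathsf s_q:\bX_n(\Lambda_n)\to\bX_{nq}(\Lambda_n)$ is an isomorphism. The maps
\[
\bX_{nq}(\Lambda_{nq})\longrightarrow\bX_{nq}(\Lambda_n)\xrightarrow{\ \mathsf s_q^{-1}\ }\bX_n(\Lambda_n)
\]
are therefore surjective, and they form an inverse system because the $\mathsf s_q$ commute. Lift a generator of $\bX_1(\Lambda_1)$ along a cofinal chain in $\cS$.
\end{proof}

\subsection{Norm relations}

Let $q\nmid Np$, and let $\varepsilon_\K$ be the quadratic character of $\K$. Put $U(q)^*=\Z_q^\times(1+qM_2(\Z_q))$ if $q$ splits in $\K$, and $U(q)^*=U_0(q^2)$ otherwise. Its index $i_q$ in $\GL_2(\Z_q)$ is $q(q^2-1)$ or $q(q+1)$, respectively.

\begin{lemma}\label{lem:tame}
There are $\gamma_q\in G_q$, with $U(q)^*\subset\gamma_qG(\Z_q)\gamma_q^{-1}$, and a Laurent polynomial $Q_q$ over $\cO$ in the group-like element $[\Fr_\fq]$, with the following properties.
\begin{enumerate}
\item Let $q\nmid n$, let $a\in\pi_q$ be spherical, and let $b$ be a spherical vector in a smooth $\Lambda_n[H_q]$-module, with $T_qb=(x_q+y_q)b$ and $qS_qb=x_qy_qb$. For every $H_q$-invariant bilinear map $\ell$ to a $\Lambda_n[1/p]$-module,
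\[
i_q\,\ell(\gamma_qa,\mathsf s_qb)=Q_q\,\ell(a,b).
\]
\item We have $P_\fq\in(Q_q,\,q-\varepsilon_\K(q))$. If $q$ splits in $\K$, then $P_\fq$ and $P_{\bar\fq}$ are both unit multiples of $Q_q$ modulo $q-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Twist the two representations by mutually inverse unramified characters, so that both central characters become trivial. The square roots needed are those of units, so one unramified quadratic extension of $E$ serves for all $q$. Write $x,y$ for $x_q,y_q$ and put $\tau=x+y$. Now $xy=q$.

Let $\lambda_1,\lambda_2$, or $\lambda_0$, be the Hecke eigenvalues of $a$, according as $q$ is split or inert in $F$. The Asai Euler polynomial is, respectively,
\begin{align*}
\mathsf P(X)&=1-\lambda_1\lambda_2X+q(\lambda_1^2+\lambda_2^2-2q)X^2-q^2\lambda_1\lambda_2X^3+q^4X^4,\\
\mathsf P(X)&=(1-\lambda_0X+q^2X^2)(1-q^2X^2).
\end{align*}
If $q$ splits in $\K$, then $P_\fq=\mathsf P(y/q^2)$ and $P_{\bar\fq}=\mathsf P(x/q^2)$, and these agree up to a unit modulo $q-1$. If $q$ is inert, then $P_\fq=\mathsf P(x/q^2)\mathsf P(y/q^2)$.

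The translates of $b$ are indexed by the vertices $v$ of the tree of $H_q$, with base vertex $o$. The translates of $a$ are indexed by the vertices $w$ of the building of $G_q$. Write $[w;v]$ for the value of $\ell$ on these translates. It depends only on the $H_q$-orbit of $(w,v)$. We omit the common factor $\ell(a,b)$ on the right of the formulas below. Put $o_1=\mathsf v_qo$. We specify $\gamma_q$ by giving the vertex $w=\gamma_qo$.

\emph{Case 1: $q$ is split in $\K$ and inert in $F$.} Let $w$ be one of the $q^2-q$ neighbours of $o$ outside the tree of $H_q$. The group $\GL_2(\Z_q)$ permutes these transitively, and $[o_1;o]=[o;o_1]$. So
\[
(q^2-q)[w;o]=\lambda_0-\tau.
\]
The stabilizer of $w$ is transitive on the neighbours of $o$ in the tree of $H_q$, so $(q+1)[w;o_1]=\tau[w;o]$. Hence
\[
Q_q=(q-y^2/q)(\lambda_0-\tau)\equiv-y^{-1}P_\fq\pmod{q-1}.
\]

\emph{Case 2: $q$ is split in $\K$ and in $F$.} Take $w=(o_2,o_3)$, where $o_1,o_2,o_3$ are distinct neighbours of $o$. The sum over the $q(q+1)$ vertices at distance two is the operator $T_q^2-q-1$. Sum over all pairs, and over all triples, of neighbours of $o$, and remove the terms with a repeated vertex. This gives
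\begin{align*}
q(q+1)[w;o]&=\lambda_1\lambda_2-\tau,\\
q(q^2-1)[w;o_1]&=\lambda_1\lambda_2\tau-\lambda_1^2-\lambda_2^2-\tau^2+2(q+1).
\end{align*}
So $Q_q$ is $q-1$ times the first expression minus $y/q$ times the second, and
\[
Q_q\equiv y(\lambda_1^2+\lambda_2^2+\tau^2-\lambda_1\lambda_2\tau-4)\equiv y^{-1}P_\fq\pmod{q-1}.
\]

\emph{Case 3: $q$ is inert in $\K$ and split in $F$.} Take $w=(o,\mathsf v_q^2o)$. Then
\[
Q_q=(\lambda_2^2-q-1)+q^{-1}(\lambda_1^2-q-1).
\]
Modulo $q+1$ we have $P_\fq\equiv\mathsf P(1)\mathsf P(-1)\equiv(\lambda_1^2-\lambda_2^2)^2\equiv Q_q^2$.

\emph{Case 4: $q$ is inert in $\K$ and in $F$.} Take $w=o$, which gives $Q_q=(q+1)(q-q^{-1})$. Here $P_\fq\equiv0\pmod{q+1}$, so (2) is automatic.
\end{proof}

\begin{theorem}\label{thm:ES}
If $g$ is ordinary at $p$, then the module $\M$ and the lines $\M_\chi^\alg$ have all the properties stated in Theorem~\ref{thmA}.
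\end{theorem}

\begin{proof}
The local assertions are Propositions~\ref{prop:free}, \ref{prop:line} and~\ref{prop:sign}. It remains to construct the maps $\kappa_n$.

The group $H^1(\K,T\otimes\Lambda_n)$ has no $p$-torsion, because $H^0(\K,T/\varpi\otimes\Lambda_n)=0$ for the infinite pro-$p$ group $\Gamma_n$. So identities in it may be checked after inverting $p$. Let $a\in\pi^p$ be integral, of a level which is maximal outside $N$. Normalize the Haar measure so that a common level of $a$ and $\theta_1$, maximal outside $N$, has volume one. Put
\[
\kappa_n'=\Bigl(\prod_{q\mid n}i_q\Bigr)z_{a(n),\theta_n},\qquad a(n)=\Bigl(\prod_{q\mid n}\gamma_q\Bigr)a.
\]
For $q\mid n$, the group $U(q)^*$ fixes $\theta_n$ and lies in the level of $a(n)$. So $\kappa_n'$ takes integral values, by Proposition~\ref{prop:big}(1). Proposition~\ref{prop:CM} and Lemma~\ref{lem:tame} give
\[
\cor\circ\,\kappa_{nq}'=Q_q\kappa_n'.
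\]

We now adjust the Euler factors, as in \cite[Lem.~9.6.1]{Ru2}. The kernel of $\Gamma_{nq}\to\Gamma_n$ has order $e_q$, the $p$-part of $q-\varepsilon_\K(q)$, for every $n$. Write $P_\fq=u_qQ_q+v_qe_q$ with Laurent polynomials $u_q,v_q$. A choice of $\Fr_\fq\in G_\K$ lets us evaluate these compatibly in all the $\Lambda_n$. Put
\[
\kappa_n=\sum_{m\mid n}\res_{\K[np^\infty]/\K[mp^\infty]}\Bigl(\prod_{q\mid m}u_q\prod_{q\mid n/m}v_q\cdot\kappa_m'\Bigr).
\]
In $\cor\circ\,\kappa_{nq}$, the terms with $q\mid m$ contribute $u_qQ_q\kappa_n$ and the others contribute $v_qe_q\kappa_n$. This proves (1). The specialization of $\kappa_n$ at $\chi$ is a combination of those of the $\kappa_m'$ for which $\chi$ factors through $\Gamma_m$. So Proposition~\ref{prop:test} gives the inclusion in (2).

The systems $(\kappa_n)_n$ satisfying (1) and the inclusion in (2) form a compact $\cO$-module. Let $\chi$ be a character of $\Gamma_1$ with $\HZ(\chi)\ne0$. The systems with $\kappa_{1,\chi}(\M_\chi^\alg)=0$ form a closed submodule with torsion-free quotient. It is proper by Proposition~\ref{prop:test}, since the construction above has $\kappa_1=z_{a,\theta_1}$. Hence it is nowhere dense. There are countably many $\chi$, so by Baire's theorem some system lies in none of these submodules. For that system equality holds in (2) when $n=1$.
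\end{proof}

\section{Applications}\label{sec:app}

\subsection{The hypotheses}

Write $\bar T=T/\varpi T$ and $T^*=\Hom(T,\cO(1))$.

\begin{defn}\label{def:big}
We say that $V$ has \emph{big image} if $p\ge5$, the restriction of $\bar T$ to $G_{\K^{\mathrm{ab}}}$ is absolutely irreducible, and the image of $G_{\K(\mu_p)}$ in $\GL(\bar T)$ contains both $-1$ and an element whose characteristic polynomial has $1$ as a simple root.
\end{defn}

The condition is unchanged by twisting with characters of $\Gamma_1$. Under the assumptions of \cite[Prop.~6.3]{ACR}, the proof given there shows that the image contains the perfect group $\SL_2(\Z_p)\otimes\SL_2(\Z_p)$, and it exhibits the two elements required.

Assume big image from now on. Then $T^*\simeq T^c$, so complex conjugation gives an isomorphism $s\mapsto s^c$ from $H^1(\K,T^*)$ to $H^1(\K,T)$. We have $\bar T^*\not\simeq\bar T$, by Schur's lemma and Lemma~\ref{lem:dist}. Finally, $H^1(L,T)$ is torsion-free for every finite abelian $p$-extension $L/\K$.

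\subsection{Kolyvagin's argument}

Let $\K(n)$ be the largest subextension of $\K[n]/\K$ in which the primes above $p$ split completely, and put $R_n=\cO[\Gal(\K(n)/\K)]$. For subspaces $\cL_v\subset H^1(\K_v,V)$, with $v\mid p$, let $\Sel_\cL(V)$ and $\Sel_{\cL^\perp}(V^*)$ be the corresponding Selmer group and its dual.

\begin{prop}\label{prop:Koly}
Let $c_n\in H^1(\K(n),T)$, for $n\in\cS$, be classes whose localizations above $p$ lie in $\cL$. Suppose that $\cor c_{nq}=Q_qc_n$ for $q$ split in $\K$, where $Q_q\in R_n$ satisfies $P_\fq\in(Q_q,q-1)$ for both primes $\fq\mid q$. If $c=\cor_{\K(1)/\K}c_1$ is non-zero, then $\dim\Sel_{\cL^\perp}(V^*)\le1$.
\end{prop}

\begin{proof}
Suppose not. Choose $s_1,s_2\in H^1(\K,T^*)$ in this Selmer group which are independent modulo $\varpi$. Write $c=\varpi^ec_0$ with $c_0$ non-zero modulo $\varpi$, and fix $m$ with $\varpi^e\notin p^m\cO$.

\emph{Step 1: auxiliary fields.} Let $\Sigma$ be a finite conjugation-stable set of primes of $\K$ which contains those dividing $Np$ and generates the class group. Let $\Omega$ be obtained from $\K(\mu_{p^m})$ by adjoining the $p^m$th roots of all $\Sigma$-units. Suppose that $\fq\notin\Sigma$ has degree one and splits completely in $\Omega$. A character of $(\cO_\K/\fq)^\times$ of order $p^m$ then kills the $\Sigma$-units. So it extends to an id\`ele class character $\nu$ which is unramified outside $\fq$ and trivial at $\Sigma$. The character $\nu/\nu^c$ cuts out a cyclic extension $L_q\subset\K(q)$ of degree $p^m$. It is totally ramified at $\fq$ and $\bar\fq$, and totally split at $\Sigma$.

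\emph{Step 2: the choice of primes.} Let $\tau_0,\tau\in G_{\K(\mu_p)}$ give the two elements of Definition~\ref{def:big}, and replace them by their prime-to-$p$ parts. They are then trivial on every Galois $p$-extension of $\K(\mu_p)$. Moreover $\tau_0=-1$ on $T$, and $T/(\tau-1)T\simeq\cO$.

Choose a degree one prime $\mathfrak r\notin\Sigma$, above $r$, with Frobenius $\tau_0$ in $\Omega\K(\bar T)$. Then $P_{\mathfrak r}$ is a unit, hence so is $Q_r$. Put $L'=L_r$ and $\Omega'=\Omega L'\K(T/p^m)$. Multiplying $\tau$ by an inertia element at $\mathfrak r$, we get $\tau_1$ which acts as $\tau$ on $T$, is trivial on $\Omega$, and generates $\Gal(L'/\K)$.

The element $\tau_0$ is central in $\Gal(\Omega'/\K)$ and acts as $-1$ on $\bar T$ and $\bar T^*$. So restriction to $\Omega'$ is injective on $H^1(\K,\bar T)$ and $H^1(\K,\bar T^*)$. These two modules are absolutely irreducible and non-isomorphic. Hence the values of $(s_1,s_2,s_1^c,s_2^c)$ on $G_{\Omega'}$ span $(\bar T^*)^2\oplus\bar T^2$ over $\F$, and those of $c_0$ span $\bar T$.

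For $\phi\in\tau_1G_{\Omega'}$, evaluate cocycles at $\phi$ in the quotients of $T$ and $T^*$ by $(p^m,\tau-1)$, both isomorphic to $\cO/p^m$. Modulo $\varpi$, the expression
\[
c_0(\phi)\bigl(s_1(\phi)s_2^c(\phi)-s_2(\phi)s_1^c(\phi)\bigr)
\]
is a non-zero polynomial of degree $3<p$ on a finite affine space over $\F_p$. So it is a unit for some $\phi$. For this $\phi$ we have $c(\phi)\neq0$, and there is $s\in\cO s_1+\cO s_2$ with $s^c(\phi)=0$ and $s(\phi)$ a unit. By Chebotarev's theorem we may take $\phi=\Fr_\fq$ for a degree one prime $\fq\notin\Sigma$, above $q\neq r$. Then $\loc_{\bar\fq}s\equiv0\pmod{p^m}$. Put $L=L_q$.

\emph{Step 3: a local vanishing.} Let $c'\in H^1(L',T)$ be the corestriction of $c_r$. Its corestriction to $\K$ is a unit multiple of $c$, and we rescale so that it equals $c$. Since $P_\fq\in(Q_q,p^m)$, a combination of the corestriction of $c_{rq}$ and the restriction of $c'$ gives a class $y'\in H^1(LL',T)$ with $\cor_{LL'/L'}y'=P_\fq c'$. Put $y=\cor_{LL'/L}y'$.

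Under $\phi$ we have $T=T_1\oplus T_2$. Here $\phi-1$ is invertible on $T_2$, and $T_1$ has rank one with eigenvalue $u\equiv1\pmod{p^m}$. By purity $u\ne1$. As $\fq$ is inert in $L'$, the local cohomology groups of $T$ above $\fq$ are
\[
\cO/(u^{p^m}-1)=\cO/p^m(u-1)\ \text{ over $L'$ and $LL'$},\qquad\cO/(u-1)\ \text{ over $L$}.
\]
Corestriction from $LL'$ to $L'$ is multiplication by $p^m$, and corestriction to $L$ is the projection. By Cayley--Hamilton, $P_\fq$ kills $\loc_\fq c'$. So $p^m\loc_\fq y'=0$, and therefore $\loc_\fq y=0$. Also $\cor_{L/\K}y=Pc$, where $P=\det(1-\phi^{-1}\mid T)$ is a unit times $u-1$.

\emph{Step 4: the derivative class.} Let $J\subset\cO[\Gal(L/\K)]$ be the augmentation ideal and $\mathsf N$ the norm element. The class $y_0=y-p^{-m}P\res c$ has trivial corestriction, so it lies in $H^1(\K,T\otimes J)$. Let $y_1$ be its image in
\[
H^1(\K,T\otimes J/J^2)\simeq H^1(\K,T/p^m).
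\]

We compute the local Tate pairings of $y_1$ with $s$. At $v\in\Sigma$ the extension $L/\K$ is split and $\loc_vy_0\in H^1(\K_v,T)\otimes J$. Its components are torsion if $v\nmid p$ and lie in $\cL_v$ if $v\mid p$, so the pairing is zero. At $v\notin\Sigma$ prime to $q$ both classes are unramified. At $\bar\fq$ the class $s$ vanishes modulo $p^m$.

At $\fq$, represent $c$ by an unramified cocycle with values in $T_1$. Then $Pc$ is the coboundary of $b=P(u-1)^{-1}c(\phi)$. Since $\loc_\fq y=0$ and $H^0(\K_\fq,T)=0$, the class $\loc_\fq y_0$ is represented by the $T\otimes J$-valued cocycle
\[
h\longmapsto-p^{-m}P\,c(h)\otimes\mathsf N+(h-1)(b\otimes1).
\]
On inertia this is $h\mapsto b\otimes([h]-1)$. So the pairing at $\fq$ is a unit times $c(\phi)s(\phi)$, which is non-zero in $\cO/p^m$. This contradicts global reciprocity.
\end{proof}

\subsection{Bloch--Kato conjecture}

\begin{theorem}\label{thm:BK}
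If $V$ has big image and $\HZ(1)\neq0$, then $\dim_EH^1_f(\K,V)=1$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:HZ} and (LG), we have $Z_1(a\otimes(\theta_1\circ\beta))\ne0$ for some $a\in\pi$ spherical outside $Np$, some compact open $U_p\subset\GL_2(\Z_p)$, and some $\beta\in\Hom_{U_p}(W^\circ,\Pi\otimes_\Lambda\cO)$. Here $\theta_1$ and $\Pi$ are specialized at the trivial character. After scaling $a$ and shrinking $U_p$, we may assume that $a$ comes from integral cohomology at a level containing $U_p$.

The map $\Lambda\to R_n$ factors through the augmentation, since the primes above $p$ split in $\K(n)$. So $\theta_n$ induces a map $\Pi\otimes_\Lambda\cO\to\bH(R_n)$. With the tame levels and the translates $a(n)$ used in the proof of Theorem~\ref{thm:ES}, put
\[
c_n=z_{U^pU_p}(a(n),\theta_n\circ\beta)\in H^1(\K(n),T).
\]
These groups are torsion-free, so Proposition~\ref{prop:CM} and Lemma~\ref{lem:tame} give $\cor c_{nq}=Q_qc_n$. By Lemma~\ref{lem:HZ}, each $c_n$ lies in the Bloch--Kato Selmer group. Proposition~\ref{prop:Koly}, with $\cL=H^1_f$, gives $\dim H^1_f(\K,V^*)\le1$. This space is isomorphic to $H^1_f(\K,V)$, which contains $\HZ(1)$.
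\end{proof}

\subsection{The anticyclotomic tower at an inert prime}

From now on $p$ is inert in $\K$, the form $g$ is ordinary at $p$, and $V$ has big image.

\begin{theorem}\label{thm:twists}
Suppose that $p$ is inert in $F$, that $l_1=l_2$, and that $\HZ(\chi_0)\ne0$ for a character $\chi_0$ of $\Gal(\K_\infty/\K)$. Then $H^1_f(\K,V_\chi)=\HZ(\chi)$ is a line for all but finitely many characters $\chi$ of $\Gal(\K_\infty/\K)$ with $\varepsilon(\chi)=\varepsilon(\chi_0)$.
\end{theorem}

\begin{proof}
Let $\kappa\in H^1_\Iw(\K_\infty,T)$ be the image of $\kappa_1(m^{\varepsilon(\chi_0)})$. By Theorem~\ref{thm:ES}, its specialization spans $\HZ(\chi)$ whenever $\varepsilon(\chi)=\varepsilon(\chi_0)$. In particular $\kappa\ne0$. Since $\bar T^{G_\K}=0$, the module $H^1_\Iw(\K_\infty,T)$ is finitely generated and torsion-free over $\cO[\![\Gal(\K_\infty/\K)]\!]$. If $\kappa$ vanishes at $\chi$, it is divisible by a generator of $\ker\chi$. This can happen for only finitely many $\chi$. For the others, apply Theorem~\ref{thm:BK} to $\psi\chi$.
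\end{proof}

\begin{theorem}\label{thm:sharp}
Suppose that $k=2$ and $p\nmid\mathfrak c$. If classes $c_n\in\varprojlim_sH^1_f(\K[np^s],T)$, for $n\in\cS$, satisfy $\cor c_{nq}=P_\fq c_n$, then $c_1=0$.
\end{theorem}

\begin{proof}
Let $K'$ run over the layers of the anticyclotomic $\Z_p$-extension of $\K_p$, and put $\mathcal N=\varprojlim H^1_f(K',T)$. We claim that $\mathcal N$ has $\Lambda$-rank at most two.

The weights are balanced, so $l_1=l_2=l$. Ordinarity gives a $G_{\K_p}$-stable filtration $T\supset T^1\supset T^2$, with crystalline graded pieces of ranks $1,2,1$. The quotient $T/T^1$ has Hodge--Tate weights $2-l$ and $1-l$, so $H^1_f(K',V/V^1)=0$. The middle piece is an unramified twist of two copies of $\psi_{\mathfrak P}^{-1}$. It is therefore the Tate module of a $p$-divisible group with neither an \'etale nor a multiplicative part. Let $\mathcal F$ be the formal group of its Cartier dual. By \cite[\S3]{CG}, the $H^1$ of the points of $\mathcal F$ vanishes over a ramified $\Z_p$-extension. So every class in $\varinjlim H^1(K',\mathcal F[p^\infty])$ is a Kummer class, and local duality gives
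\[
\varprojlim H^1_f(K',T^1/T^2)=0.
\]

All the pieces are pure of weight $-1$. So they have no invariants over $K'$, and $H^1_f(K',-)$ is exact on them after inverting $p$. An element of $\mathcal N$ thus has $\Lambda$-torsion image in $\varprojlim H^1(K',T/T^1)$. After multiplication by a non-zero element of $\Lambda$, it comes from $\varprojlim H^1_f(K',T^1)$, and hence from $\varprojlim H^1(K',T^2)$. The last module has rank $[\K_p:\Q_p]=2$. This proves the claim.

For all but finitely many characters $\chi$ of $\Gamma_1$, the image of $\mathcal N$ therefore spans a subspace $\cL\subset H^1(\K_p,V_\chi)$ of dimension at most two. The global Euler characteristic formula gives
\[
\dim\Sel_{\cL^\perp}(V_\chi^*)=\dim\Sel_\cL(V_\chi)+4-\dim\cL\ge2.
\]
Push $c_n$ forward along the map $\Lambda_n\to R_n\otimes\cO_\chi$ sending $[h]$ to $\chi(h)[h]$. The resulting classes are locally in $\cL$, and by Lemma~\ref{lem:tame}(2) they satisfy the relations of Proposition~\ref{prop:Koly} for $V_\chi$. So $c_1$ must vanish at $\chi$. The $\Lambda$-module $H^1(\K,T\otimes\Lambda_1)$ is finitely generated and torsion-free, and $c_1$ vanishes at almost all $\chi$. Hence $c_1=0$.
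\end{proof}

\end{document}
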